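\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal Bernstein estimates]{Bernstein Estimates and Liouville Theorems for Nonlocal Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a nonlocal counterpart of the Bernstein estimate of P.-L.~Lions for viscous Hamilton--Jacobi equations. For viscosity solutions of $(-\Delta_p)^su+|Du|^m=0$ in $B_{2R}$, it bounds $|Du|^m$ in $B_R$ by a universal multiple of $\int|u|^{p-1}(R+|y|)^{-N-sp}dy$. It holds for all $s\in(0,1)$, $p>1$ and $m>0$, and extends to $x$-dependent kernels, nonconvex Hamiltonians and source terms.
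As consequences, solutions are locally Lipschitz for all values of the parameters, and entire solutions are constant, with no growth assumption beyond the one needed to define the operator. When $m>sp>p-1$, continuous bounded solutions vanishing outside an arbitrary open set satisfy a gradient bound that depends only on the distance to the boundary.
The proof is an Ishii--Lions argument in which coercivity is used at the maximum point to bound the Hamiltonian by the nonlocal term. Explicit examples show that the exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with pointwise gradient bounds for viscosity solutions of
\begin{equation}\label{eq:HJ}
-\I u(x)+H(x,Du)=f\qquad\text{in }\Omega\subset\R^N,
\end{equation}
where $H$ is coercive in the gradient variable and
\[
\I u(x)=\mathrm{P.V.}\int_{\R^N}J\bigl(u(x+z)-u(x)\bigr)K(x,z)\,dz,\qquad J(t)=|t|^{p-2}t .
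\]
Here $0<s<1<p$, and the kernel $K$ is comparable to $|z|^{-N-sp}$. For $p=2$, equations of this kind describe the control of the drift of a jump process. For $K=|z|^{-N-sp}$, the operator $-\I$ is the fractional $p$-Laplacian, and the model equation is
\begin{equation}\label{eq:model}
(-\Delta_p)^su+b|Du|^m=f,\qquad b>0 .
\end{equation}

In the local case, solutions of $-\Delta_pu+|Du|^m=0$ with $m>p-1$ satisfy
\begin{equation}\label{eq:Lions}
|Du(x)|\le C(N,p,m)\,\dist(x,\partial\Omega)^{-\frac1{m-p+1}} .
\end{equation}
This was proved with the Bernstein method by Lions \cite{Lions85} for $p=2$, and by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV14} for the $p$-Laplacian. The constant does not depend on $u$. In particular, every entire solution is constant.

Finding a nonlocal analogue of \eqref{eq:Lions} is recorded as an open problem by Biswas, Sen and Topp \cite[Section 1]{BST26}. They note that the sharp form of the Lipschitz estimate is unknown even for $p=2$, and ask whether a local estimate can be combined with scaling to give the Liouville property. We answer both questions. Before describing the results, we review the two sources of regularity in \eqref{eq:HJ}.

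\subsection*{Gradient bounds from ellipticity.}

The method of Ishii and Lions \cite{IL90} was extended to integro-differential equations by Barles, Chasseigne and Imbert \cite{BCI11}, and gave Lipschitz estimates in \cite{BCCI12}. These works limit the growth of $H$ in terms of the order of the operator. Biswas and Topp \cite{BT25} adapted the method to the fractional $p$-Laplacian; see also \cite{BS25}. The nonlocal Bernstein technique of Cabr\'e, Dipierro and Valdinoci \cite{CDV22} gives derivative bounds in terms of $\|u\|_\infty$ for a different class of equations, without superlinear gradient terms.

\subsection*{Gradient bounds for coercive Hamiltonians.}

When $m$ exceeds the order of the diffusion, subsolutions are H\"older continuous. This is due to Capuzzo Dolcetta, Leoni and Porretta \cite{CDLP10} in the local case, and to Barles, Koike, Ley and Topp \cite{BKLT15} in the nonlocal one. Global Lipschitz bounds for bounded solutions and L\'evy--It\^o operators were obtained in \cite{BLT17}.

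The two effects were combined by Ley and Nguyen \cite{LN17} for second-order equations, and by Biswas and Topp \cite{BT24} for the fractional Laplacian of order larger than one. Ciomaga, L\^e, Ley and Topp \cite{CLLT} did so for general L\'evy measures and all $m>1$: coercivity first provides a H\"older estimate, which weakens the Hamiltonian enough for an Ishii--Lions argument to apply.

For the fractional $p$-Laplacian and $m>1$, the best results we know are those of \cite{BST26}. If $f$ is Lipschitz, solutions are locally Lipschitz when $sp>p-2$ or $m>p-1$, with a constant that depends in an unspecified way on the supremum and the tail of $u$. In the remaining range only H\"older estimates are obtained. The Liouville property is proved there for bounded solutions. For $p=2$ it was proved earlier by Biswas, Quaas and Topp \cite{BQT25}, for solutions of controlled growth.

\subsection*{Our contribution.}

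Our main result, Theorem~\ref{thm:B}, shows that solutions of \eqref{eq:model} in $B_{2R}$ satisfy
\begin{equation}\label{eq:intro}
b\,\|Du\|_{L^\infty(B_R)}^m\le C\Bigl(\|f\|_{L^\infty(B_{2R})}+\inf_{\kappa\in\R}\int_{\R^N}\frac{|u(y)-\kappa|^{p-1}}{(R+|y|)^{N+sp}}\,dy\Bigr),
\end{equation}
where $C=C(N,s,p,m)$. When $sp\le p-1$, a scaled H\"older seminorm of $f$ is added to the right-hand side. No relation between $s$, $p$ and $m$ is required, so the range left open in \cite{BST26} is covered.

The integral in \eqref{eq:intro} tends to zero as $R\to\infty$ whenever it is finite. This gives the Liouville theorem with no growth restriction (Theorem~\ref{thm:Liou}). For $m>p-1$ we obtain \eqref{eq:Lions} with the exponent $(sp-p+1)/(m-p+1)$ and an additional tail term, which cannot be removed in general. It disappears for the homogeneous Dirichlet problem when $m>sp>p-1$ (Theorem~\ref{thm:univ}).

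Our starting point is the idea of \cite{CLLT}: use coercivity to weaken the Hamiltonian until ellipticity can absorb it, and feed a first H\"older estimate into a second doubling of variables. In \cite{CLLT}, coercivity yields a global H\"older bound through an exponential change of unknown, and this bound depends on $b$. We use coercivity at the maximum point instead. There, the subsolution inequality bounds the Hamiltonian by the size of the nonlocal term at the scale $|\bar x-\bar y|$. The error produced by $H$ is then a small fraction of the gain from ellipticity, whatever $b$ and $m$ are. The same inequality shows that, when $b|Du|^m$ is large, the maximum lies at a scale where the source and the tail are negligible. This leads to \eqref{eq:intro}.

Several ingredients come from earlier work. Comparing the diffusion with the Hamiltonian at a maximum point is the principle behind \cite{Lions85} and its viscosity version in \cite{CDLP10}. From \cite{CLLT} we take the device of estimating a nonlocal difference only where its integrand is positive, and the splitting of two kernels into a common part and remainders, which goes back to \cite{BCI11}. The decomposition of the jumps for $p\ne2$ follows \cite{BT25}. The choice of a point and a scale at the end of Section~\ref{sec:proof} is a form of the doubling lemma of \cite{PQS07}. All proofs are given in full.

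\subsection*{Organization of the paper.}

Section~\ref{sec:main} contains the hypotheses and the statements. Section~\ref{sec:max} analyzes a maximum point in the doubling of variables. The Bernstein estimate is proved in Section~\ref{sec:proof}, and its consequences in Section~\ref{sec:univ}. Section~\ref{sec:sharp} gives the examples.

\section{Assumptions and main results}\label{sec:main}

\subsection{Notations}

We write $B_r(x)$ for open balls in $\R^N$, $N\ge1$, and $B_r=B_r(0)$. For $a\in[0,1]$ and $\mathcal A\subset\R^N$, let
\[
[u]_{a;\mathcal A}=\sup_{x\ne y\in\mathcal A}\frac{|u(x)-u(y)|}{|x-y|^a},\qquad
\lip u(x)=\limsup_{y\to x}\frac{|u(x)-u(y)|}{|x-y|}.
\]
On a ball, $[u]_{1}$ is the supremum of $\lip u$. We set
\[
\|u\|_*=\int_{\R^N}\frac{|u(y)|^{p-1}}{(1+|y|)^{N+sp}}\,dy,\qquad
T_R(u)=\inf_{\kappa\in\R}\int_{\R^N}\frac{|u(y)-\kappa|^{p-1}}{(R+|y|)^{N+sp}}\,dy,
\]
and
\[
\I[\mathcal A](x,u)=\int_{\mathcal A}J\bigl(u(x+z)-u(x)\bigr)K(x,z)\,dz,
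\]
in the principal value sense if $0\in\mathcal A$. The arguments depend on the sign of
\[
\sigma:=sp-p+1<1 .
\]

\subsection{Assumptions}

We fix $s\in(0,1)$, $p>1$, $m>0$, $\theta\in(0,1]$ and $\Lambda\ge1$. Together with $N$, these are \emph{the data}. The hypotheses involve three more parameters $b>0$, $M\ge0$ and $R>0$. The constants $c,C$ never depend on these three parameters, nor on $u$. Below, $x,y\in\Omega$ and $z\ne0$ are arbitrary.

\smallskip
\noindent{\bf Assumptions on the kernel.} The function $K$ is measurable in $z$, and
\begin{itemize}
\item[(K1)] $K(x,z)=K(x,-z)$ and $\Lambda^{-1}\le |z|^{N+sp}K(x,z)\le\Lambda$;
\item[(K2)] $|K(x,z)-K(y,z)|\le\Lambda(|x-y|/R)^\theta|z|^{-N-sp}$.
\end{itemize}

\noindent{\bf Assumptions on the Hamiltonian and the source.} The functions $H$ and $f$ are continuous, and
\begin{itemize}
\item[(H1)] $H(x,\xi)\ge b|\xi|^m-M$ for all $\xi\in\R^N$, and $|f(x)|\le M$;
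\item[(H2)] for $\xi\ne0$ and $|q|\le|\xi|/2$,
\[
H(y,\xi)-H(x,\xi+q)\le\Lambda\Bigl(\frac{|x-y|^\theta}{R^\theta}+\frac{|q|^\theta}{|\xi|^\theta}\Bigr)\bigl(b|\xi|^m+M\bigr).
\]
\end{itemize}
These four conditions are in force throughout the paper. When $\sigma\le0$ we also use
\begin{itemize}
\item[(S)] $|f(x)-f(y)|\le M(|x-y|/R)^\theta$, and
\[
|K(x,z)-K(x,z')|\le\Lambda|z-z'|^\theta|z|^{-N-sp-\theta}\qquad\text{if }|z-z'|\le|z|/2 .
\]
\end{itemize}

No convexity is assumed. Any $H=H(\xi)$ which is $m$-homogeneous, and positive and H\"older continuous on the unit sphere, satisfies the conditions on $H$ with $M=0$ and every $R$. The Hamiltonians of \cite{BST26} satisfy them with $\theta=1$ and some $M>0$.

\subsection{Main results}

\begin{definition}[Viscosity solution]
Let $u$ be continuous in $\Omega$, with $\|u\|_*<\infty$. It is a \emph{subsolution} of \eqref{eq:HJ} if
\[
H(x,Dw(x))-f(x)\le\I[B_\delta](x,w)+\I[B_\delta^c](x,u)
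\]
whenever $\overline B_\delta(x)\subset\Omega$, $w\in C^2(\overline B_\delta(x))$, $Dw(x)\ne0$, and $u-w$ attains its maximum over $B_\delta(x)$ at $x$. It is a \emph{supersolution} if the reverse inequality holds at minimum points, and a \emph{solution} if it is both.
\end{definition}

Only test functions with nonzero gradient appear. Hence solutions in the sense of \cite{KKL19,BST26} are solutions in this sense.

\begin{theorem}[Bernstein estimate]\label{thm:B}
Let $u$ be a solution of \eqref{eq:HJ} in $\Omega=B_{2R}$. If $sp\le p-1$, assume {\rm(S)}. Then $u$ is Lipschitz continuous in $B_R$, and
\begin{equation}\label{eq:B}
b\,[u]_{1;B_R}^m\le C\bigl(M+T_R(u)\bigr).
\end{equation}
If $sp\ge p-1$, we also have the bound
\begin{equation}\label{eq:B2}
[u]_{1;B_R}^{p-1}\le CR^{\sigma}\bigl(M+T_R(u)\bigr).
\end{equation}
The constant $C$ depends only on the data.
\end{theorem}

For the regularity itself, (S) is used only at the critical order.

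\begin{theorem}[Lipschitz regularity]\label{thm:Lip}
If $sp\ne p-1$, or if {\rm(S)} holds, every solution of \eqref{eq:HJ} is locally Lipschitz continuous in $\Omega$.
\end{theorem}

\begin{theorem}[Liouville property]\label{thm:Liou}
Let $K$ and $H$ be independent of $x$. If $sp\le p-1$, assume {\rm(S)} and that $f$ is constant. Then every solution of \eqref{eq:HJ} in $\R^N$ satisfies $b\,[u]_{1;\R^N}^m\le CM$. In particular, for all $s\in(0,1)$, $p>1$ and $m>0$, every solution of
\[
(-\Delta_p)^su+|Du|^m=0\qquad\text{in }\R^N
\]
is constant.
\end{theorem}

\begin{theorem}[Universal bounds]\label{thm:univ}
Let $m>p-1$.
\begin{itemize}
\item[(i)] Under the hypotheses of Theorem~\ref{thm:B},
\begin{equation}\label{eq:univ}
[u]_{1;B_R}\le C(bR^{\sigma})^{-\frac1{m-p+1}}+Cb^{-\frac1m}\Bigl(M+\int_{B_R^c}\frac{|u(y)-u(0)|^{p-1}}{|y|^{N+sp}}\,dy\Bigr)^{\frac1m}.
\end{equation}
\item[(ii)] Assume that $m>sp>p-1$, that $M=0$, and that $K$ and $H$ are independent of $x$. Put $\alpha=\frac{m-sp}{m-p+1}$. Let $\Omega\ne\R^N$ be any open set, and let $u\in C(\R^N)$ be a solution in $\Omega$ with $[u]_{a;\R^N}<\infty$ for some $a\in[0,\alpha]$; for instance, $u$ may be bounded. Then
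\[
[u]_{\alpha;\R^N}+\sup_{x\in\Omega}\,\dist(x,\Omega^c)^{\frac{\sigma}{m-p+1}}\lip u(x)\le C\bigl(b^{-\frac1{m-p+1}}+[u]_{\alpha;\Omega^c}\bigr).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Setting $s=1$ in these exponents gives the exponent of \eqref{eq:Lions}, but we do not claim that $C$ stays bounded as $s\to1$. We allow H\"older dependence on $x$ in both $K$ and $H$, for every $m$, whereas \cite{CLLT} requires Lipschitz dependence. On the other hand, our kernels are symmetric and uniformly elliptic, so the degenerate L\'evy measures of \cite{CLLT} are not covered. The Liouville theorem for bounded solutions in \cite{BST26} allows $M>0$ and is not contained in Theorem~\ref{thm:Liou}. For unbounded solutions and $M>0$ the Liouville property can fail, since affine functions solve \eqref{eq:model} with constant $f$ when $\sigma>0$.
\end{remark}

\section{Estimates at a maximum point}\label{sec:max}

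\subsection{Scaling and elementary bounds}

Given $x_0\in\R^N$, $\kappa\in\R$ and $\delta,A>0$, put
\begin{equation}\label{eq:scale}
v(x)=\frac{u(x_0+\delta x)-\kappa}{A},\qquad\lambda=\delta^{sp}A^{1-p}.
\end{equation}
Then $v$ solves \eqref{eq:HJ} with kernel $\delta^{N+sp}K(x_0+\delta x,\delta z)$, Hamiltonian $\lambda H(x_0+\delta x,A\xi/\delta)$ and source $\lambda f(x_0+\delta x)$. The data are unchanged, and $(b,M,R)$ becomes $(\lambda(A/\delta)^mb,\lambda M,R/\delta)$. Thus the quantity $b(\lip u)^m$ is multiplied by $\lambda$, and
\[
\|v\|_*=\lambda\int_{\R^N}|u(y)-\kappa|^{p-1}(\delta+|y-x_0|)^{-N-sp}dy .
\]
The assumptions remain true if $M$ is increased or $R$ is decreased. We call a solution \emph{normalized} if
\[
\Omega=B_4,\qquad R=M=1,\qquad|u|\le1\text{ in }B_4,\qquad\|u\|_*\le1 .
\]
The parameter $b>0$ remains arbitrary. For a normalized solution, $x\in B_3$ and $\delta\in(0,1)$, we have $|y-x|\ge c\delta(1+|y|)$ outside $B_\delta(x)$, and therefore
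\begin{equation}\label{eq:far}
|\I[B_\delta^c](x,u)|\le C\delta^{-N-sp}.
\end{equation}

For real numbers $t\ne t'$ and every $p>1$, we have the standard inequalities
\begin{equation}\label{eq:J}
c(|t|+|t'|)^{p-2}\le\frac{J(t)-J(t')}{t-t'}\le C(|t|+|t'|)^{p-2}.
\end{equation}
With $\gamma:=\min\{\theta,p-1\}$, it follows that
\begin{equation}\label{eq:Jg}
|J(t)-J(t')|\le C(|t|+|t'|)^{p-1-\gamma}|t-t'|^\gamma .
\end{equation}

\begin{lemma}[Estimate of the small jumps]\label{lem:small}
Let $\xi\ne0$ and $0<\delta\le r$. Suppose that $|w(x+z)-w(x)-\xi\cdot z|\le C_0|\xi||z|^2/r$ for $z\in B_\delta$. Then
\[
|\I[B_\delta](x,w)|\le C|\xi|^{p-1}\delta^{1-\sigma}/r,
\]
where $C$ also depends on $C_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, for a.e.\ $z\in B_\delta$,
\[
|J(w(x+z)-w(x))-J(\xi\cdot z)|\le C\,\frac{|\xi|^{p-1}|z|^p}{r}\Bigl(1+\Bigl|\frac{\xi\cdot z}{|\xi||z|}\Bigr|^{p-2}\Bigr).
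\]
The last factor is integrable on the sphere because $p>1$, and $p-sp=1-\sigma>0$. The principal value of $J(\xi\cdot z)K(x,z)$ vanishes by symmetry.
\end{proof}

\subsection{Doubling of variables}

We fix once and for all
\[
\alpha_0=\frac12\min\Bigl\{1,\frac{sp}{p-1}\Bigr\},\qquad k=\max\Bigl\{\frac2{\alpha_0},\frac{N+sp+1}{p-1}\Bigr\},\qquad d(x)=1-|x|^2 .
\]
For $\beta\in(0,1]$, a \emph{$\beta$-profile} is a function $\varphi\in C([0,\infty))\cap C^2((0,\infty))$ with $\varphi(0)=0$ such that, for $t>0$,
\[
0<\tfrac\beta2\varphi(t)\le t\varphi'(t)\le\beta\varphi(t),\qquad0\le-t^2\varphi''(t)\le\varphi(t).
\]
In the rest of this section the constants may depend on $\beta$, but not otherwise on $\varphi$.

Let $u$ be normalized. Assume that
\begin{equation}\label{eq:Phi}
\Phi(x,y)=d(x)^k\bigl(u(x)-u(y)\bigr)-\varphi(|x-y|)
\end{equation}
has a positive maximum over $\overline B_1\times\overline B_2$, attained at $(\bar x,\bar y)$. Set
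\[
h=\bar x-\bar y,\quad r=|h|,\quad d=d(\bar x),\quad E=u(\bar x)-u(\bar y),\quad Q=d^{-k}\varphi(r).
\]
Then $r,d>0$ and $Q<E$. The estimates are expressed in terms of
\begin{gather*}
S=Q^{p-1}r^{-sp},\qquad Z=1+\int_1^{1/r}t^{\beta(p-1)-sp-1}dt,\\
\tau=\min_{r/2\le t\le3r/2}\frac{-r^2\varphi''(t)}{\varphi(r)}\le1,\qquad\eps=\frac EQ\Bigl(\frac rd\Bigr)^\beta .
\end{gather*}
Here $S$ is the size of the nonlocal term at scale $r$, and $Z$ accounts for the larger scales. The number $\tau$ measures the concavity of $\varphi$, and $\eps$ measures the localization error. We assume that $\eps\le\eps_0$, where $\eps_0\le1/8$ is fixed below. In particular $r\le r/d\le\eps$.

For $|z|\le d/4$ define
\begin{gather*}
U(z)=u(\bar x+z)-u(\bar x),\qquad V(z)=u(\bar y+z)-u(\bar y),\qquad g(z)=\bigl(d/d(\bar x+z)\bigr)^k,\\
W(z)=d^{-k}\bigl(\varphi(|h+z|)-\varphi(r)\bigr),\qquad P=W+(g-1)(W+E).
\end{gather*}
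We have $g(0)=1$ and $|D^jg|\le Cd^{-j}$ for $j\le2$. Comparing $\Phi(\bar x,\bar y)$ with the values of $\Phi$ at $(\bar x+z,\bar y)$, $(\bar x,\bar y+z)$ and $(\bar x+z,\bar y+z)$ gives
\begin{equation}\label{eq:touch}
U(z)\le P(z),\qquad V(z)\ge-W(-z),\qquad U(z)-V(z)\le(g(z)-1)E .
\end{equation}
Let $\omega(z)=\min\{|z|/r,(|z|/r)^\beta\}$. Since $\varphi$ is concave and $\varphi(t)/t^\beta$ is nonincreasing, $|W|\le Q\omega$. By the definition of $\eps$, $E|z|/d\le\eps Q\omega(z)$. Consequently
\begin{equation}\label{eq:incr}
\begin{gathered}
U\le CQ\omega,\qquad V\ge-Q\omega,\qquad U-V\le C\eps Q\omega\qquad\text{in }B_{d/4},\\
|P-W|\le C\eps Q\omega\qquad\text{in }B_r .
\end{gathered}
\end{equation}
Since $\sigma<1$, we also have, for $0<\delta\le r/4$,
\begin{equation}\label{eq:int}
\int_{B_{d/4}\setminus B_\delta}(Q\omega)^{p-1}|z|^{-N-sp}dz\le CS\Bigl(\frac r\delta+Z\Bigr).
\end{equation}

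Put $\xi=DW(0)$ and $q=E\,Dg(0)$, so that $DP(0)=\xi+q$. Then $\beta Q/(2r)\le|\xi|\le Q/r$ and $|q|\le C\eps|\xi|$. We fix $\eps_0$ so that $|q|\le|\xi|/2$. Using $E/d\le\eps Q/r$, we find $|D^2W|+|D^2P|\le CQ/r^2$ in $B_{r/2}$. By \eqref{eq:touch}, $P$ and $-W(-\,\cdot)$ provide test functions at $\bar x$ and $\bar y$. Lemma~\ref{lem:small} then gives, for $0<\delta\le r/4$,
\begin{equation}\label{eq:visc}
\begin{aligned}
H(\bar x,\xi+q)-f(\bar x)&\le\I[B_\delta^c](\bar x,u)+CS(\delta/r)^{1-\sigma},\\
H(\bar y,\xi)-f(\bar y)&\ge\I[B_\delta^c](\bar y,u)-CS(\delta/r)^{1-\sigma}.
\end{aligned}
\end{equation}

The next lemma is the reason why no restriction on $b$ or $m$ is needed.

\begin{lemma}[Estimate of the Hamiltonian]\label{lem:H}
We have
\begin{align}
b\,(Q/r)^m&\le C\bigl(SZ+d^{-N-sp}\bigr),\label{eq:coer}\\
H(\bar y,\xi)-H(\bar x,\xi+q)&\le C\eps^\theta\bigl(SZ+d^{-N-sp}\bigr).\notag
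\end{align}
\end{lemma}

\begin{proof}
Take $\delta=r/4$ in the first line of \eqref{eq:visc}. On $B_{d/4}\setminus B_\delta$ use $U\le CQ\omega$ and \eqref{eq:int}, and outside $B_{d/4}$ use \eqref{eq:far}. This bounds $H(\bar x,\xi+q)$ by $C(SZ+d^{-N-sp})$. Now (H1) and $|\xi+q|\ge cQ/r$ give \eqref{eq:coer}. The second bound follows from \eqref{eq:coer} and (H2), since $r\le\eps$ and $|q|\le C\eps|\xi|$.
\end{proof}

\begin{lemma}[Estimate of the intermediate jumps]\label{lem:mid}
Let $0<\delta\le r/4$ and $\mathcal A=B_{d/4}\setminus B_\delta$. Then
\[
\I[\mathcal A](\bar x,u)-\I[\mathcal A](\bar y,u)\le-c\,\tau^{\frac{N+1}2}S+C\eps^\gamma S\Bigl(\frac r\delta+Z\Bigr).
\]
\end{lemma}

\begin{proof}
Where $J(U)>J(V)$, \eqref{eq:incr} gives $-Q\omega\le V<U\le CQ\omega$ and $0<U-V\le C\eps Q\omega$. Hence, by \eqref{eq:Jg},
\begin{equation}\label{eq:rough}
J(U)-J(V)\le C\eps^\gamma(Q\omega)^{p-1}\qquad\text{in }B_{d/4}.
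\end{equation}

We improve this on the double cone $\mathcal C$ of those $z\in B_{r/2}$ whose angle with $h$ has sine at most $c_1\sqrt\tau$. Let $z\in\mathcal C$ and $|t|\le1$. Then $\varrho=|h+tz|$ lies in $[r/2,3r/2]$, and the sine $\zeta$ of the angle between $z$ and $h+tz$ is at most $2c_1\sqrt\tau$. For a small constant $c_1$,
\[
\frac{\partial^2}{\partial t^2}W(tz)=d^{-k}|z|^2\Bigl(\varphi''(\varrho)(1-\zeta^2)+\frac{\varphi'(\varrho)}\varrho\,\zeta^2\Bigr)\le-\frac\tau2\,Q\,\frac{|z|^2}{r^2}.
\]
Thus $W(z)+W(-z)\le-\frac\tau2Q|z|^2/r^2$. Moreover,
\[
2Q\frac{|z|}r\ge|W(z)|+|W(-z)|\ge|W(z)-W(-z)|\ge c\,\frac Qr\,\bigl||h+z|-|h-z|\bigr|\ge c\,Q\frac{|z|}r .
\]
By \eqref{eq:J}, $J(W(z))+J(W(-z))\le-c\tau Q^{p-1}(|z|/r)^p$. On the other hand, \eqref{eq:touch} gives $J(U)-J(V)\le J(P(z))+J(W(-z))$. Replacing $P$ by $W$ with the help of \eqref{eq:incr} and \eqref{eq:Jg}, we get
\begin{equation}\label{eq:cone}
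J(U)-J(V)\le-c\tau Q^{p-1}(|z|/r)^p+C\eps^\gamma(Q\omega)^{p-1}\qquad\text{in }\mathcal C .
\end{equation}

Write $K_1=K(\bar x,\cdot)$ and $K_2=K(\bar y,\cdot)$. The integrand to be estimated is
\[
\bigl(J(U)-J(V)\bigr)\min\{K_1,K_2\}+J(U)(K_1-K_2)^+-J(V)(K_2-K_1)^+ .
\]
By (K2) and \eqref{eq:incr}, the last two terms add up to at most $Cr^\theta(Q\omega)^{p-1}|z|^{-N-sp}$, and $r^\theta\le\eps^\gamma$. For the first term we use \eqref{eq:rough} and \eqref{eq:cone}. The cone has solid angle at least $c\tau^{(N-1)/2}$, so the negative part, integrated over $\mathcal C\setminus B_{r/4}$, contributes at most $-c\tau^{(N+1)/2}S$. All other terms are bounded by \eqref{eq:int}.
\end{proof}

\begin{lemma}[Estimate of the long jumps]\label{lem:long}
The quantity
\[
\I[B_{d/4}^c](\bar x,u)-\I[B_{d/4}^c](\bar y,u)+f(\bar x)-f(\bar y)
\]
is at most $Cd^{-N-sp}$. If {\rm(S)} holds, it is at most $Cr^\theta d^{-N-sp-1}$.
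\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:far}. Assume (S). Since $u(\bar x)>u(\bar y)$ and $J$ is increasing, the difference of the two integrals is at most
\[
\int_{\R^N}J\bigl(u(y)-u(\bar y)\bigr)\Bigl(K(\bar x,y-\bar x)\mathbf 1_{\{|y-\bar x|\ge d/4\}}-K(\bar y,y-\bar y)\mathbf 1_{\{|y-\bar y|\ge d/4\}}\Bigr)dy .
\]
The set where exactly one indicator equals $1$ lies in $B_4$ and has measure at most $Crd^{N-1}$. It contributes at most $Crd^{-sp-1}$. Where both equal $1$, (K2) and (S) bound the difference of the kernels by $Cr^\theta d^{-N-sp-1}(1+|y|)^{-N-sp}$. We conclude using $\|u\|_*\le1$ and $f(\bar x)-f(\bar y)\le r^\theta$.
\end{proof}

Subtract the two inequalities \eqref{eq:visc} with $\delta=\eps^{\gamma/2}r/4$, and apply Lemmas~\ref{lem:H}--\ref{lem:long}. We obtain the following.

\begin{prop}\label{prop:key}
Let $\nu=\frac\gamma2\min\{1,1-\sigma\}$. If $\eps\le\eps_0$, then
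\begin{equation}\label{eq:key}
\tau^{\frac{N+1}2}S\le C\eps^\nu\bigl(SZ+d^{-N-sp-1}\bigr)+C\chi\,d^{-N-sp},
\end{equation}
where $\chi=1$ in general, and one may take $\chi=0$ if {\rm(S)} holds.
\end{prop}

\section{Proof of the Bernstein estimate -- Theorems~\ref{thm:B} and~\ref{thm:Lip}}\label{sec:proof}

We apply Proposition~\ref{prop:key} three times. The first two applications give estimates that do not depend on $b$.

\begin{lemma}[H\"older estimate]\label{lem:hol}
Let $0<\alpha<\min\{1,sp/(p-1)\}$. There is $L_\alpha$, depending only on $\alpha$ and the data, such that every normalized solution satisfies
\[
d(x)^k\bigl(u(x)-u(y)\bigr)\le L_\alpha|x-y|^\alpha\qquad\text{on }\overline B_1\times\overline B_2 .
\]
\end{lemma}

\begin{proof}
Take $\varphi(t)=Lt^\alpha$ and $\beta=\alpha$, with $L\ge2$, and suppose that $\max\Phi>0$. Then $Lr^\alpha<2$ and $\eps=Ed^{k-\alpha}/L\le2/L$. Also $\tau\ge c$, $Z\le C$ and $S\ge L^{p-1}d^{-N-sp-1}$. For large $L$, \eqref{eq:key} gives $1\le C(L^{-\nu}+L^{1-p})$, which is impossible.
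\end{proof}

\begin{lemma}[Local boundedness]\label{lem:sup}
Let $u$ be a solution in $B_8$, with $R=M=1$ and $\|u\|_*\le1$. Then $|u|\le C$ in $B_4$.
\end{lemma}

\begin{proof}
Let $x_0$ maximize $(5-|x|)^{N/(p-1)}|u(x)|$ over $\overline B_5$. We may assume that the maximum is positive. Put $\delta=(5-|x_0|)/8$ and $A_0=|u(x_0)|$. It suffices to show that $A_0^{p-1}\delta^N\le C$, so assume that $A_0^{p-1}\delta^N\ge1$.

We have $|u|\le CA_0$ in $B_{4\delta}(x_0)$, and $\int|u|^{p-1}(\delta+|y-x_0|)^{-N-sp}dy\le C\delta^{-N-sp}$. Hence \eqref{eq:scale}, with $\kappa=0$ and $A$ a large constant multiple of $A_0$, defines a normalized solution. By Lemma~\ref{lem:hol}, $|u|\ge A_0/2$ in $B_{c\delta}(x_0)$. Therefore $A_0^{p-1}\delta^N\le C\|u\|_*\le C$.
\end{proof}

Now fix $\eta\in(0,1)$ such that
\[
(N+3)\eta<\nu\alpha_0,\qquad\text{and}\qquad(N+1)\eta<|\sigma|\quad\text{if }\sigma\ne0 .
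\]
For $\rho>0$ we use the $1$-profile
\[
\varphi_\rho(t)=t+\int_0^t\frac{dt'}{1+(t'/\rho)^\eta},\qquad t\le\varphi_\rho(t)\le2t .
\]
For its positive multiples, $\tau\ge c(r/\rho)^\eta$ whenever $r\le C_0\rho$, with $c$ depending on $C_0$ and $\eta$.

\begin{lemma}[Improved estimate]\label{lem:impr}
Let $u$ be normalized, and assume {\rm(S)} if $\sigma\le0$. Then $[u]_{\beta;B_{1/2}}\le C$, where
\[
\beta=1\quad\text{if }\sigma\ge0,\qquad\qquad\beta=\frac{sp+\eta}{p-1}<1\quad\text{if }\sigma<0 .
\]
\end{lemma}

\begin{proof}
Take $\varphi=L\varphi_1$ if $\sigma\ge0$ and $\varphi(t)=Lt^\beta$ if $\sigma<0$, with $L\ge\max\{2,L_{\alpha_0}\}$. It suffices to show that $\max\Phi\le0$ for large $L$. Otherwise $Lr^\beta\le2d^k$, so $r$ is small for large $L$, and $d^{-\beta}\le r^{-1/k}\le r^{-\alpha_0/2}$. Lemma~\ref{lem:hol} gives $E\le L_{\alpha_0}d^{-k}r^{\alpha_0}$, and hence
\[
\eps\le r^{\alpha_0}d^{-\beta}\le r^{\alpha_0/2}.
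\]
In all cases $\tau\ge cr^\eta$ and $Z\le Cr^{-\eta}$. Moreover $S\ge d^{-N-sp-1}r^{\beta(p-1)-sp}$, where the exponent of $r$ is $-\sigma$ if $\sigma\ge0$ and $\eta$ if $\sigma<0$. Dividing \eqref{eq:key} by $S$, we find
\[
r^{\frac{N+1}2\eta}\le Cr^{\frac{\nu\alpha_0}2-\eta}+C\chi r^\sigma,
\]
with $\chi=0$ if $\sigma\le0$. By the choice of $\eta$, this fails for small $r$.
\end{proof}

The third application recovers the dependence on $b$ when $\sigma\ge0$.

\begin{lemma}[Estimate at a point of almost maximal slope]\label{lem:slope}
Let $\sigma\ge0$, and assume {\rm(S)} if $\sigma=0$. Let $u$ be normalized, and suppose that $L:=2\lip u(0)$ satisfies $[u]_{1;B_4}\le L$. Then $bL^m\le C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:impr}, $L\le C$. We suppose that $X:=bL^m$ is large and derive a contradiction.

\smallskip
\emph{Step 1: the oscillation is small compared with $L$.} Let $n\ge2$ be an integer and $y\in\overline B_2$. We claim that, if $X$ is large in terms of $n$,
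\[
u(x)-u(y)\le L\bigl(2^{-n}+|x-y|^n\bigr)\qquad\text{for all }x\in B_4 .
\]
If not, put $w(x)=L|x-y|^n$. Since $u$ is $L$-Lipschitz, $u-w$ attains its maximum over $B_4$ at a point $x_1$ with $2^{-n}<|x_1-y|<1$. Test the equation with $w$ on the ball of radius $2^{-n-1}$ around $x_1$. By (H1), Lemma~\ref{lem:small}, \eqref{eq:far} and $L\le C$, we get $b|Dw(x_1)|^m\le C_n$. Since $|Dw(x_1)|\ge c_nL$, this bounds $X$, which proves the claim. Joining points of $\overline B_2$ by eight steps of length at most $1/2$, we obtain
\begin{equation}\label{eq:osc}
[u]_{0;\overline B_2}\le2^{4-n}L .
\end{equation}

\emph{Step 2: location of the maximum.} Let $\rho=1$ if $\sigma=0$, and $\rho=(L^{p-1}/X)^{1/\sigma}$ if $\sigma>0$. In the second case $\rho\le CX^{-1/\sigma}\le1$. Take $\varphi=\frac L5\varphi_\rho$ and $\beta=1$ in \eqref{eq:Phi}. Since $\varphi(t)\le\frac25Lt$ and $\lip u(0)=L/2$, we have $\max\Phi>0$. At a maximum point,
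\[
\tfrac15Lr\le\varphi(r)<d^kE\le d^kLr .
\]
Hence $d^k>1/5$, $Lr/5\le Q\le2Lr$, and $\eps\le Cr$. By \eqref{eq:osc}, $r\le5\cdot2^{4-n}$. We fix $n$, depending only on the data, so that $\eps\le\eps_0$.

Now \eqref{eq:coer} reads $X\le C(SZ+1)$. For large $X$ this gives $SZ\ge cX\ge1$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:last}
\tau^{\frac{N+1}2}S\le Cr^\nu SZ+C\chi .
\end{equation}
Note that $S$ is comparable to $L^{p-1}r^{-\sigma}$.

\smallskip
\emph{Step 3: contradiction.} If $\sigma=0$, then $S\le C$ and $Z=1+|\log r|$. Thus $SZ\ge cX$ forces $r$ to be small. Here $\chi=0$ and $\tau\ge cr^\eta$, so \eqref{eq:last} gives $r^{(N+1)\eta/2}\le Cr^\nu(1+|\log r|)$. This is impossible, because $(N+1)\eta/2<\nu$.

If $\sigma>0$, then $Z\le C$ and $S$ is comparable to $X(\rho/r)^\sigma$. Thus $SZ\ge cX$ forces $r\le C\rho$, and $r$ is again small. It follows that $\tau\ge c(r/\rho)^\eta\ge cr^\eta$ and
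\[
\tau^{\frac{N+1}2}S\ge cX(\rho/r)^{\sigma-\frac{N+1}2\eta}\ge cX .
\]
For large $X$, the term $C\chi$ in \eqref{eq:last} is absorbed by the left-hand side. We are left with $r^{(N+1)\eta/2}\le Cr^\nu$, which is impossible.
\end{proof}

\noindent{\bf Conclusion.}
We first prove Theorem~\ref{thm:B}. If $M+T_R(u)=0$, then $u$ is constant. Otherwise fix $x_0\in B_R$, and let $\kappa$ be a minimizer in the definition of $T_R(u)$. Rescale by \eqref{eq:scale} with $\delta=R/8$ and $1/\lambda=C_1(M+T_R(u))$. If the constant $C_1$ is large, the new function satisfies the hypotheses of Lemma~\ref{lem:sup}. After division by a further constant it is normalized. When $\sigma\ge0$, Lemma~\ref{lem:impr} bounds its slope at the origin, and scaling back gives \eqref{eq:B2}. To obtain \eqref{eq:B}, it remains to prove that normalized solutions satisfy
\begin{equation}\label{eq:goal}
b\,(\lip u(0))^m\le C .
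\end{equation}

\begin{itemize}
\item \emph{Case 1: $\sigma\ge0$.} By Lemma~\ref{lem:impr},
\[
\Theta=\sup_{x\in B_{1/2}}\bigl(\tfrac12-|x|\bigr)^{\frac{N+sp}m}\lip u(x)
\]
is finite, and we may assume that $\Theta>0$. Choose $x_1$ where this expression is at least $3\Theta/4$. If $\delta=c(\frac12-|x_1|)$ with $c$ small, then $\lip u\le2\lip u(x_1)$ in $B_{4\delta}(x_1)$. Rescale around $x_1$ with this $\delta$, with $\kappa=0$, and with $A$ a large constant multiple of $\delta^{-N/(p-1)}$. The new solution is normalized, and $\lambda$ is a constant multiple of $\delta^{N+sp}$. Lemma~\ref{lem:slope} gives $\delta^{N+sp}b(\lip u(x_1))^m\le C$. Hence $b\Theta^m\le C$, and \eqref{eq:goal} follows.

\smallskip
\item \emph{Case 2: $\sigma<0$.} For $L>0$ let
\[
w(x)=L|x|+2\bigl((16|x|-1)^+\bigr)^3 .
\]
Suppose that $u-u(0)-w$ is positive somewhere in $B_4$. Then it attains its maximum at a point $x_1$ with $0<|x_1|<1/8$, and $|Dw(x_1)|\ge L$. Test the equation on $B_\delta(x_1)$ and let $\delta\to0$. By Lemma~\ref{lem:small}, (H1) and \eqref{eq:far},
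\begin{equation}\label{eq:bar}
bL^m\le C+C\int_{B_{1/4}}\bigl((u(x_1+z)-u(x_1))^+\bigr)^{p-1}|z|^{-N-sp}dz .
\end{equation}
By Lemma~\ref{lem:impr}, $[u]_{\beta;B_{1/2}}\le C$ with $\beta(p-1)>sp$. So the right-hand side of \eqref{eq:bar} is at most a constant $C_2$. Choosing $L$ with $bL^m=2C_2$, we conclude that $u(x)-u(0)\le L|x|$ in $B_{1/16}$. The same argument applies with the origin replaced by any point of $B_{1/8}$. Thus $u$ is $L$-Lipschitz in $B_{1/32}$, which gives \eqref{eq:goal}.
\end{itemize}
Theorem~\ref{thm:B} is proved.

For Theorem~\ref{thm:Lip}, only the case $\sigma<0$ without (S) remains. Since $u$ is locally bounded, we may assume that it is normalized. Repeat Case~2 with $L\ge1$. The increment in \eqref{eq:bar} is at most $CL|z|$, because $x_1$ is a maximum point. By Lemma~\ref{lem:hol} it is also at most $C_\alpha|z|^\alpha$, for any $\alpha<sp/(p-1)$. Splitting the integral at $|z|=L^{-1/(1-\alpha)}$ gives
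\[
bL^m\le C_\alpha L^{\frac{sp-\alpha(p-1)}{1-\alpha}}.
\]
Since $sp/(p-1)<1$, we can choose $\alpha$ so that the last exponent is less than $m$. The inequality then fails for large $L$, and $u$ is Lipschitz in $B_{1/32}$. \hfill$\Box$

\section{Proof of the universal bounds -- Theorems~\ref{thm:Liou} and~\ref{thm:univ}}\label{sec:univ}

\begin{proof}[Proof of Theorem~\ref{thm:Liou}]
The hypotheses of Theorem~\ref{thm:B} hold for every $R$, with the same data, $b$ and $M$. Since $\|u\|_*<\infty$, dominated convergence gives $T_R(u)\to0$ as $R\to\infty$. Let $R\to\infty$ in \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
(i) Let $L=[u]_{1;B_R}$, which is finite by Theorem~\ref{thm:B}. Taking $\kappa=u(0)$,
\[
T_R(u)\le CL^{p-1}R^{-\sigma}+\int_{B_R^c}|u(y)-u(0)|^{p-1}|y|^{-N-sp}dy .
\]
Insert this in \eqref{eq:B}. Since $m>p-1$, Young's inequality absorbs the first term into $bL^m/2$ and gives \eqref{eq:univ}.

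\smallskip
(ii) Write $\varrho(x)=\dist(x,\Omega^c)$ and $G=[u]_{\alpha;\Omega^c}$. We may assume that $G<\infty$. Define
\[
a_0=a,\qquad a_{j+1}=1-\frac{sp-(p-1)a_j}m,\qquad Y_j=[u]_{a_j;\R^N}.
\]
Then $a_j=(1-\mu_j)a+\mu_j\alpha$ with $\mu_j=1-((p-1)/m)^j\to1$. For $j\ge1$ we have $0<1-sp/m\le a_j\le\alpha<1$.

Suppose that $Y_j<\infty$. Apply Theorem~\ref{thm:B} in the ball $B_{\varrho(x)}(x)$, with $\kappa=u(x)$. Since $sp>p-1$, this gives
\begin{equation}\label{eq:iter}
\lip u(x)\le\Theta_j\,\varrho(x)^{a_{j+1}-1},\qquad\Theta_j=C\bigl(b^{-1}Y_j^{p-1}\bigr)^{1/m},
\end{equation}
with $C$ independent of $j$. Let $x^*$ be a point of $\Omega^c$ nearest to $x$. Integrating \eqref{eq:iter} along the segment from $x$ to $x^*$, and using the continuity of $u$, we get $|u(x)-u(x^*)|\le C\Theta_j\varrho(x)^{a_{j+1}}$.

Now take $x,y\in\R^N$ with $\varrho(y)\le\varrho(x)$. If $|x-y|\le\varrho(x)/2$, we use \eqref{eq:iter} on the segment from $x$ to $y$. Otherwise $|x^*-y^*|\le5|x-y|$, and we pass through $x^*$ and $y^*$. In both cases we arrive at
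\[
Y_{j+1}\le C\Theta_j+5[u]_{a_{j+1};\Omega^c}\le\tfrac12Y_j+Cb^{-\frac1{m-p+1}}+5\,Y_0^{1-\mu_{j+1}}G^{\mu_{j+1}},
\]
by Young's inequality and interpolation between the exponents $a$ and $\alpha$. So all the $Y_j$ are finite, and
\[
[u]_{\alpha;\R^N}\le\limsup_{j\to\infty}Y_j\le Cb^{-\frac1{m-p+1}}+10\,G .
\]
Finally, use \eqref{eq:iter} with $a=\alpha$ and Young's inequality, and note that $1-\alpha=\sigma/(m-p+1)$.
\end{proof}

\section{Optimality of the estimates}\label{sec:sharp}

In this section $K=|z|^{-N-sp}$, $H=|\xi|^m$ and $sp>p-1$. We first exhibit solutions for which the estimates are attained at every scale.

\begin{prop}\label{prop:hom}
Let $m>sp$ with $m\ne\frac{p-1}{p-sp}$, and let $\alpha=\frac{m-sp}{m-p+1}$. There is $A\ne0$ such that $u(x)=A|x_N|^\alpha$ solves $(-\Delta_p)^su+|Du|^m=0$ in $\{x_N\ne0\}$.
\end{prop}

\begin{proof}
Let $w=|x_N|^\alpha$ and $x_N\ne0$. The function $J(w(x+z)-w(x))-J(Dw(x)\cdot z)$ is integrable against $K$. Near the origin this follows from the proof of Lemma~\ref{lem:small}, and at infinity from $sp>p-1$. Integrating first in $z_1,\dots,z_{N-1}$ and rescaling, we find
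\[
(-\Delta_p)^sw(x)=c_0\,\Gamma\,|x_N|^{\alpha(p-1)-sp},\qquad\Gamma=\mathrm{P.V.}\int_\R\frac{J(1-|t|^\alpha)}{|1-t|^{1+sp}}\,dt,
\]
with $c_0>0$. The substitution $t\mapsto1/t$ on $\{|t|>1\}$ gives
\[
\Gamma=\int_{-1}^1\frac{(1-|t|^\alpha)^{p-1}\bigl(1-|t|^{sp-1-\alpha(p-1)}\bigr)}{(1-t)^{1+sp}}\,dt .
\]
Indeed, the substitution changes the excluded interval of radius $\delta$ by a set of length $O(\delta^2)$, which contributes $O(\delta^{p-sp})$. Hence $\Gamma\ne0$ unless $\alpha(p-1)=sp-1$, which is the excluded value of $m$. Since $\alpha(p-1)-sp=m(\alpha-1)$, it suffices to take $A$ of sign opposite to $\Gamma$, with $|A|^{m-p+1}=c_0|\Gamma|\alpha^{-m}$.
\end{proof}

\begin{remark}
This solution vanishes on $\Omega^c=\{x_N=0\}$, and $|Du|$ is a constant multiple of $|x_N|^{-\sigma/(m-p+1)}$. So the exponents in Theorem~\ref{thm:univ}(ii) cannot be improved. By homogeneity, the ratio of the two sides of \eqref{eq:B} is the same positive number for all the balls $B_{|x_N|}(x)$.
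\end{remark}

We next show that a purely local bound such as \eqref{eq:Lions} is false for \eqref{eq:HJ}.

\begin{prop}\label{prop:tail}
Let $m>p-1$ and $L\ge1$. There are solutions $u_n$ of $(-\Delta_p)^su_n+|Du_n|^m=f_n$ in $B_2$ such that $|Du_n|=L$ in $B_2$, $f_n\to0$ uniformly in $B_2$, and
\[
\limsup_{n\to\infty}\int_{B_1^c}\frac{|u_n(y)-u_n(0)|^{p-1}}{|y|^{N+sp}}\,dy\le CL^m .
\]
\end{prop}

\begin{proof}
For $n\ge4$, let $u_n(x)=Lx_N+A_n\mathbf 1_{B_1(ne_N)}(x)$, where $A_n>0$ is defined by $A_n^{p-1}|B_1|\,n^{-N-sp}=L^m$. Affine functions are annihilated by the operator. Hence, for $x\in B_2$,
\[
(-\Delta_p)^su_n(x)=-\int_{B_1(ne_N)}\frac{J\bigl(A_n+L(y_N-x_N)\bigr)-J\bigl(L(y_N-x_N)\bigr)}{|y-x|^{N+sp}}\,dy .
\]
Since $A_n/n\to\infty$, this tends to $-L^m$ uniformly in $B_2$. Set $f_n=(-\Delta_p)^su_n+L^m$. The tail integral tends to $L^m+CL^{p-1}$.
\end{proof}

\begin{remark}
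Letting $L\to\infty$ shows that the tail term in \eqref{eq:univ} cannot be dropped, and that its exponent $1/m$ cannot be lowered.
\end{remark}

\end{document}
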